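\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Amp}{Amp}
\def\e{\varepsilon}
\def\f{\varphi}
\def\dc{dd^c}

\begin{document}

\title[Sharp H\"older continuity in big classes]{Sharp H\"older continuity of Monge-Amp\`ere potentials in big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complex Monge-Amp\`ere equations in a big class on a compact K\"ahler manifold of dimension $n\geq 2$, with density at most $ge^{-\phi}$, where $g\in L^p$ and $\phi$ is quasi-plurisubharmonic. We prove that the solution is locally H\"older continuous with the optimal exponent $\frac2n(1-\frac1p)$ on the part of the ample locus where $\phi$ is locally bounded, unless $(n,p)=(2,\infty)$. This exponent is new even for a K\"ahler class and $\phi=0$. For densities at most $e^{-\phi}$, the solution is locally H\"older continuous on the ample locus wherever $e^{-\phi}$ is locally integrable, and no further point of the ample locus can be included.
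\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler-Einstein metric on a singular variety is constructed by passing to a resolution $X$ and solving there a degenerate equation
\begin{equation}\label{eq:MA}
(\theta+\dc\f)^n=f\,dV,\qquad \f\in\mathcal E(X,\theta),\qquad \sup_X\f=0.
\end{equation}
The class of $\theta$ is in general only big, and $\mathcal E(X,\theta)$ is the set of $\theta$-plurisubharmonic functions of full Monge-Amp\`ere mass. By \cite{BEGZ}, there is exactly one solution for each $f\geq0$ whose integral is the volume of the class. For log canonical singularities, $f$ need not lie in any $L^p$ with $p>1$. It does satisfy $f\leq e^{-\phi}$ for some quasi-plurisubharmonic (quasi-psh) function $\phi$.

Under this assumption Dang \cite[Theorem 1.1]{Dang}, extending work of Di Nezza and Lu \cite{DNL}, proved that $\f$ is continuous on $\Amp(\theta)\setminus E_1(\phi)$. Here $\Amp(\theta)$ is the ample locus, and $E_c(\phi)$ is the set where the Lelong number of $\phi$ is at least $c$. We determine how regular $\f$ is, and on which part of the ample locus. For $1\leq t\leq\infty$ put
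\[
Z_t(\phi):=\{x\in X:\ e^{-\phi}\text{ is not in $L^t$ on any neighborhood of }x\}.
\]

\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq2$, let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, and let $\f$ solve \eqref{eq:MA}. Suppose that $f\leq ge^{-\phi}$, where $\phi$ is quasi-psh and $0\leq g\in L^p(X)$, $1<p\leq\infty$. Let $1<t\leq\infty$ be such that
\[
\alpha:=\frac2n\Big(1-\frac1p-\frac1t\Big)\in(0,1).
\]
Then $\f$ is locally $\alpha$-H\"older continuous on $\Amp(\theta)\setminus Z_t(\phi)$.

In particular, if $f\leq e^{-\phi}$, then $\f$ is locally $\frac1n$-H\"older continuous on $\Amp(\theta)\setminus E_1(\phi)$, and it is locally H\"older continuous on $\Amp(\theta)\setminus Z_1(\phi)\supset\Amp(\theta)\setminus E_2(\phi)$.
\end{theorem}

The condition $\alpha<1$ excludes only the case $n=2$, $p=t=\infty$. There the theorem gives every exponent below $1$, and we do not decide whether $\f$ is locally Lipschitz.

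The statement is sharp in three respects (Section~\ref{sect:examples}). The exponent $\alpha$ cannot be increased. Whenever $Z_1(\phi)\neq\emptyset$, some $f\leq e^{-\phi}$ has a solution which is unbounded near every point of $Z_1(\phi)$. Finally, the global bound on $f$ cannot be dropped: growth faster than polynomial at a single point can force $\f=-\infty$ along a hypersurface.

The case $\phi=0$ is already new, and it comes with a uniform estimate.

\begin{corollary}\label{cor:Lp}
Let $n\geq 2$ and $1<p\leq\infty$ with $(n,p)\neq(2,\infty)$, and let $q$ be the conjugate exponent of $p$. If $f\in L^p(X)$, then for each compact set $K\subset\Amp(\theta)$ the solution of \eqref{eq:MA} satisfies
\[
\|\f\|_{C^{2/(nq)}(K)}\leq C,
\]
where $C$ depends on $f$ only through an upper bound for $\|f\|_{L^p}$. If the class is K\"ahler, one can take $K=X$.
\end{corollary}

For a K\"ahler class and $f\in L^p$, H\"older continuity is due to Ko\l odziej \cite{Kol08}. Demailly, Dinew, Guedj, Pham, Ko\l odziej and Zeriahi \cite{DDGHKZ} obtained all exponents below $2/(nq+1)$, and proved H\"older continuity on the ample locus of a big class. Very recently Hu and Zhou \cite{HZ} used the twisted K\"ahler-Ricci flow to reach all exponents below $2/(nq)$ in a K\"ahler class; they report that McCleerey has announced the same estimate. Larger exponents are ruled out by an example of Pli\'s \cite{Plis,GKZ}. The exponent $2/(nq)$ itself is left open in \cite{HZ}, and Corollary~\ref{cor:Lp} settles this case.

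Less was known in the presence of the factor $e^{-\phi}$. Dang, Do and Pham \cite{DDP} obtained a uniform modulus of continuity, with no power rate; they allow more general measures in place of $g\,dV$. In another direction, Guyett and Mc Gowan \cite{GM} have proved higher regularity in big classes when $f\in L^p$ and $\log f$ is locally H\"older continuous and satisfies a second order condition. No regularity of $f$ is assumed here.

\smallskip

Let us describe the proof. Suppose that $\f$ rises by $\lambda$ over a distance $r$, and that $r$ is the scale at which the H\"older quotient is largest. At the points where this happens, the convolution of $\f$ at scale $r$ has a second derivative of size $\lambda/r^2$ in some coordinate direction. A perturbation of size $\lambda$ produces positivity of size $\lambda$ in the other $n-1$ directions. The comparison principle then forces $f$ to be of size at least $\lambda^n/r^2$ on average over these points. We also show that the set of such points behaves like a tube of volume at least $r^2$. This gives $\|f\|_{L^p}\gtrsim\lambda^nr^{-2/q}$. The last step uses Ko\l odziej's estimate \emph{in dimension $n-1$}, applied to a projection of the set, and this is why nothing is lost in the exponent. The poles of $\phi$ and the complement of the ample locus are handled by letting $r$ depend on the point.

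\smallskip

As an application, we strengthen \cite[Corollary 1.2]{Dang}, which gives continuity on the same set.

\begin{corollary}\label{cor:KE}
Let $(Y,\Delta)$ be a projective log canonical pair of dimension $n\geq 2$ with $K_Y+\Delta$ big. The potentials of its singular K\"ahler-Einstein metric are locally H\"older continuous on $\Amp(K_Y+\Delta)\cap(Y,\Delta)_{\rm reg}\setminus\lfloor\Delta\rfloor$, where $(Y,\Delta)_{\rm reg}$ is the log smooth locus. Near a point $y$ of this set one can take any exponent below $\frac2n(1-d_y)$, where $d_y$ is the largest coefficient of a component of $\Delta$ through $y$, and $d_y=0$ if there is none.
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sect:pre} collects the results we quote and some elementary lemmas. Theorem~\ref{thm:main} and Corollary~\ref{cor:Lp} are proved in Section~\ref{sect:main}, and Corollary~\ref{cor:KE} in Section~\ref{sect:KE}. The examples are in Section~\ref{sect:examples}.

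\subsection*{Notations}
Throughout the paper,
\begin{itemize}
\item $X$ is a compact connected K\"ahler manifold of dimension $n\geq2$, and $\theta$ is a smooth closed real $(1,1)$-form in a big class;
\item $\omega$ is a K\"ahler form, with distance $d$ and open balls $B(x,r)$, and $\omega_\chi:=\omega+\dc\chi$;
\item $dV=\omega^n$, which is no loss of generality, and $|E|$ is the volume of a subset $E$ of $X$ or of a Euclidean space.
\end{itemize}

\section{Preliminaries}\label{sect:pre}

\subsection{Big classes and non-pluripolar products}
By \cite[Theorem 3.17]{Bou}, after multiplying $\omega$ by a small constant, we can fix a quasi-psh function $\rho\leq0$ which is smooth on $\Amp(\theta)$ and satisfies
\[
\theta+\dc\rho\geq2\omega.
\]

All products of closed positive $(1,1)$-currents are non-pluripolar products, and $\MA_\theta(u):=(\theta+\dc u)^n$. These products are symmetric, multilinear and local in the plurifine topology \cite[Proposition 1.4]{BEGZ}. In particular, if $T,T_1,T_2$ are closed and positive, then
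\begin{equation}\label{eq:mixed}
T\geq T_1+T_2\quad\Longrightarrow\quad T^n\geq T_2^n+T_1\wedge T_2^{n-1}.
\end{equation}
For quasi-psh functions $u$ and $v$ the set $\{u<v\}$ is plurifine open, and it is empty if it has volume zero. We use the comparison principle in the following form \cite[Corollary 2.3]{BEGZ}: if $\f\in\mathcal E(X,\theta)$ and $V\in\PSH(X,\theta)$, then
\begin{equation}\label{eq:CP}
\int_{\{\f<V\}}\MA_\theta(V)\leq\int_{\{\f<V\}}\MA_\theta(\f).
\end{equation}

\subsection{Uniform estimates}

\begin{theorem}[Ko\l odziej \cite{Kol98}]\label{thm:Kol}
Let $s>1$.
\begin{enumerate}
\item If $0\leq h\in L^s(X)$ and $\int_Xh\,dV=\int_XdV$, there is $\chi\in\PSH(X,\omega)$ with $\omega_\chi^n=h\,dV$ and $-C\leq\chi\leq0$. The constant $C$ depends only on $X,\omega,s$ and an upper bound for $\|h\|_{L^s}$.
\item Let $\mathbb B\subset\mathbb C^m$ be a ball, $m\geq1$. If $h\geq0$ and $\|h\|_{L^s(\mathbb B)}\leq1$, there is a psh function $\sigma$ on $\mathbb B$ such that $(\dc\sigma)^m$ has Lebesgue density $h$ and $-C\leq\sigma\leq0$. The constant $C$ depends only on $\mathbb B$ and $s$.
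\end{enumerate}
\end{theorem}

The next estimate is Step~1 in the proof of \cite[Theorem 3.2]{Dang}; for K\"ahler classes it goes back to \cite{DNL}. The last assertion follows from \cite[Theorem 4.1]{BEGZ}.

\begin{theorem}\label{thm:lower}
Let $\f$ solve \eqref{eq:MA} with $f\leq ge^{-\phi}$, where $\phi$ is quasi-psh and $g\in L^p$, $p>1$. For every sufficiently small $a>0$ there is $M\geq0$ such that
\[
\f\geq\rho+a\phi-M.
\]
If $\phi=0$, then $M$ depends only on $X,\omega,\theta,p$ and an upper bound for $\|g\|_{L^p}$.
\end{theorem}

\subsection{Non-integrability loci}
Skoda's theorem \cite{Sko} and the openness theorem of Berndtsson \cite{Ber} say respectively that
\begin{equation}\label{eq:Skoda}
Z_t(\phi)\subset E_{2/t}(\phi)\quad(t<\infty),\qquad Z_1(\phi)=\bigcap_{t>1}Z_t(\phi).
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $\phi$ be quasi-psh and $1\leq t<\infty$. There is a quasi-psh function $\phi'\leq0$, smooth outside $Z_t(\phi)$, such that $e^{\phi'-\phi}\in L^t(X)$.
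\end{lemma}

\begin{proof}
The holomorphic germs $h$ for which $|h|^2e^{-t\phi}$ is locally integrable form a coherent ideal sheaf \cite{Nad}, whose zero set is $Z_t(\phi)$. Choose local generators $(h_{ij})_j$ on the members of a finite open cover. The functions $\sum_j|h_{ij}|^2$ are locally comparable on the overlaps. By Demailly's gluing lemma \cite[Lemma 3.5]{Dem92}, the function $\phi'=\frac1t\log\sum_{i,j}\xi_i^2|h_{ij}|^2-C$ is quasi-psh for suitable cut-off functions $\xi_i$ with no common zero. It has the required properties.
\end{proof}

\subsection{Oscillation and the Kiselman-Legendre transform}\label{sect:charts}
Fix finitely many holomorphic charts $z^i$ with image $\{|z|<6\}$, such that the sets $U_i^1$ cover $X$, where $U_i^s:=\{|z^i|<s\}$. Write $\theta=\dc\vartheta_i$ in the $i$-th chart, with $\vartheta_i\leq0$ on $U_i^5$. Choose smooth functions $\eta_i:X\to[0,1]$ equal to $0$ on $U_i^2$ and to $1$ outside $U_i^3$. Euclidean balls in the $i$-th chart are denoted by $B_i(x,r)$. There are $\ell\geq1$ and $r_*\in(0,1)$ such that
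\[
B(x,r/\ell)\subset B_i(x,r)\subset B(x,\ell r)\qquad(x\in U_i^4,\ r\leq r_*).
\]

In this subsection $\f\in\PSH(X,\theta)$ and $\sup_X\f=0$. Constants depend only on $X,\omega,\theta$ and the above choices. Put $u_i:=\vartheta_i+\f$, which is psh. If $\f(x)>-\infty$, set
\[
D(x,r):=\sup_{B(x,r)}\f-\f(x),\qquad D_i(x,r):=\sup_{B_i(x,r)}u_i-u_i(x).
\]
Both are non-negative and non-decreasing in $r$, and $D_i$ is convex in $\log r$. Moreover
\begin{equation}\label{eq:DDi}
D(x,r/\ell)-Cr\leq D_i(x,r)\leq D(x,\ell r)+Cr\qquad(x\in U_i^4,\ r\leq r_*).
\end{equation}

\begin{lemma}\label{lem:L1}
For all $r>0$ we have $\int_XD(x,r)\,dV(x)\leq C\sqrt r$.
\end{lemma}

\begin{proof}
Since $D\leq-\f$ and $\|\f\|_{L^1}\leq C$, we may assume that $r$ is small. Let $R=\sqrt r$, and let $\bar u(x)$ be the mean of $u_i$ over $B_i(x,R)$. If $y\in B_i(x,r)$, then $B_i(x,R)\subset B_i(y,R+r)$. As $u_i\leq0$, the mean value inequality gives $u_i(y)\leq(\frac R{R+r})^{2n}\bar u(x)$. Hence
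\[
D_i(x,r)\leq\bar u(x)-u_i(x)+2n\sqrt r\,|\bar u(x)|.
\]
Jensen's formula bounds $\bar u(x)-u_i(x)$ by $C\int_0^Rs^{1-2n}\big(\int_{B_i(x,s)}\Delta u_i\big)ds$. By Fubini's theorem the integral of this over $U_i^1$ is at most $CR^2$. We conclude by \eqref{eq:DDi}.
\end{proof}

\begin{lemma}\label{lem:mass}
If $x\in U_i^1$, $\f(x)>-\infty$, $R\leq r_*$ and $0<r,\varrho\leq R/2$, then
\[
D_i(x,r)\leq D_i(x,\varrho)+C\frac rR\,D_i(x,R)+C\varrho^{2-2n}\int_{B_i(x,R)}\Delta u_i.
\]
\end{lemma}

\begin{proof}
Let $h\geq u_i$ be the Poisson integral of $u_i$ in $B_i(x,R)$. Harnack's inequality for $\sup_{B_i(x,R)}u_i-h$ gives $h\leq h(x)+C\frac rRD_i(x,R)$ on $B_i(x,r)$. By Jensen's formula, $h(x)$ exceeds the mean of $u_i$ on $\partial B_i(x,\varrho)$ by at most $C\varrho^{2-2n}\int_{B_i(x,R)}\Delta u_i$. That mean is at most $u_i(x)+D_i(x,\varrho)$.
\end{proof}

Kiselman's minimum principle \cite{Kis} states the following. If $G(x,\zeta)$ is psh on the product of a ball and a half-plane $\{\operatorname{Re}\zeta<\zeta_0\}$, and does not depend on $\operatorname{Im}\zeta$, then $\inf_\zeta G(x,\zeta)$ is psh or identically $-\infty$. The next lemma is an elementary variant of the Kiselman-Legendre transform used in \cite{Dem94,BD,DDGHKZ}.

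\begin{lemma}\label{lem:KL}
There is $C_0\geq1$ with the following property. For $0<c\leq r_*$ put
\[
\Phi_c(x):=\inf_{0<r\leq c}\Big\{\frac{D(x,r)}c-\log r\Big\}.
\]
Then there is a quasi-psh function $v_c$ on $X$ such that $\theta+\dc v_c\geq-C_0c\,\omega$ and
\[
\Big|\frac{v_c-\f}c-\Phi_c\Big|\leq C_0\quad\text{on }\{\f>-\infty\}.
\]
\end{lemma}

\begin{proof}
Define, on $X$ and on $U_i^4$ respectively,
\[
K(x)=\inf_{0<r\leq c}\Big\{\sup_{B(x,r)}\f-c\log r\Big\},\quad
K_i(x)=\inf_{0<r\leq c}\Big\{\sup_{B_i(x,r)}u_i-c\log r\Big\}-\vartheta_i(x).
\]
We have $K_i\geq\f$, and $K_i$ is $\theta$-psh by the minimum principle. Replacing $r$ by $r/\ell$ changes $c\log r$ by $c\log\ell$, and $\vartheta_i$ varies by $O(c)$ on the balls involved. Thus $K-C'c\leq K_i\leq K+C'c$ for some constant $C'$. Let $v_c(x)$ be the maximum of $K_i(x)-2C'c\,\eta_i(x)$ over those $i$ with $x\in U_i^4$. An index with $x\notin U_i^3$ can be omitted, since its term is at most that of any $i'$ with $x\in U_{i'}^1$. So $v_c$ is locally a maximum of finitely many $(\theta+Cc\,\omega)$-psh functions, and it differs from $K=\f+c\Phi_c$ by at most $C'c$.
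\end{proof}

\section{Regularity of solutions}

\subsection{Proof of the Main Theorem}\label{sect:main}
Theorem~\ref{thm:main} will follow from a global estimate, in which $\phi$ is not assumed to be locally bounded anywhere.

\begin{theorem}\label{thm:weighted}
Let $\f$ solve \eqref{eq:MA} with $f\leq ge^{-\phi}$, where $\phi\leq0$ is quasi-psh and $0\leq g\in L^p(X)$, $1<p\leq\infty$. Let $q$ be the conjugate exponent of $p$, and assume that $\alpha:=2/(nq)<1$. There is $C>0$ such that
\[
\f(y)-\f(x)\leq Ce^{-C(\rho+\phi)(x)}\,d(x,y)^\alpha
\]
for all $x,y\in X$ with $(\rho+\phi)(x)>-\infty$. If $\phi=0$, then $C$ depends only on $X,\omega,\theta,\rho,p$ and an upper bound for $\|g\|_{L^p}$.
\end{theorem}

We first introduce a weight. Take $a\in(0,1)$ and $M$ as in Theorem~\ref{thm:lower}, with $a$ so small that
\[
\psi:=(1+a)\rho+2a\phi-M-1\quad\text{satisfies}\quad\theta+\dc\psi\geq\omega.
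\]
A constant will be called \emph{uniform} if it depends only on $X,\omega,\theta,\rho,p,a,M$, the choices of Section~\ref{sect:charts} and an upper bound for $\|g\|_{L^p}$. The letter $C$ denotes uniform positive constants.

The set $X^*:=\{\psi>-\infty\}$ has pluripolar complement. The function $w:=\f-\psi$ is finite on $X^*$, and there
\begin{equation}\label{eq:w}
1-a(\rho+\phi)\leq w\leq M+1-2(\rho+\phi),\qquad -\f\leq Cw,\qquad f\leq ge^{w/a}.
\end{equation}
We split $X^*$ into the sets $X_k:=\{k\leq w<k+1\}$, $k=1,2,\dots$

The proof starts from an estimate with a small exponent. Its proof follows the scheme of \cite[Theorem D]{DDGHKZ}, with an auxiliary equation as in \cite{GLZ} in place of the stability estimate. Related weighted estimates, without the factor $e^{-\phi}$, appear in \cite{DNT,GM}. To absorb this factor we use a different radius on each $X_k$.

\begin{proposition}\label{prop:rough}
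There are uniform constants $\gamma\in(0,\alpha)$ and $b_1,C>0$ such that
\[
D(x,r)\leq C\big(re^{b_1w(x)}\big)^\gamma\qquad(x\in X^*,\ r>0).
\]
\end{proposition}

\begin{proof}
Fix $p_1\in(1,p)$ and define $m$ by $1/m=1/p_1-1/p$. Fix
\[
N\geq\max\{2(n+1)m+2,\ 1/\alpha\},\qquad b_0\geq\max\{2m/a+2,\ C_0+1\}.
\]
For small $c>0$ consider
\[
E:=\{x\in X^*:\ \Phi_c(x)>N\log(1/c)+b_0w(x)+1\}.
\]
If $x\in E\cap X_k$, the choice $r=c^Ne^{-b_0k}$ in the definition of $\Phi_c$ shows that $D(x,r)>c$. Lemma~\ref{lem:L1} gives $|E\cap X_k|\leq Cc^{N/2-1}e^{-b_0k/2}$. By \eqref{eq:w} and H\"older's inequality,
\[
\|\mathbf 1_Ef\|_{L^{p_1}}\leq C\Big(\int_Ee^{mw/a}dV\Big)^{1/m}\leq Cc^{n+1}.
\]
So there is a uniform $c_1>0$, with $c_1b_0\leq1$, such that for $c\leq c_1$ Theorem~\ref{thm:Kol} provides $\chi\in\PSH(X,\omega)$ and a number $\kappa\in[\frac12,1]$ with
\[
\omega_\chi^n=\big((2/c)^n\mathbf 1_Ef+\kappa\big)dV,\qquad-C\leq\chi\leq0.
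\]
Set
\[
V:=\frac12v_c+\frac{cb_0}2\psi+\frac{1-cb_0}2\f+\frac c2\big(\chi-N\log(1/c)-1-C_0\big).
\]
By Lemma~\ref{lem:KL}, $\theta+\dc V\geq\frac c2\omega_\chi$ and $\{\f<V\}\subset E$. On this set we therefore have $\MA_\theta(V)\geq(f+\kappa(c/2)^n)dV$. By \eqref{eq:CP} the set has volume zero, so it is empty. As $w\geq1$, it follows that
\[
\Phi_c<N\log(1/c)+b'w\quad\text{on }X^*
\]
for a uniform $b'$ and all $c\leq c_1$.

For each $x\in X^*$ we thus find $r'\leq c$ with $D(x,r')/c-\log r'\leq N\log(1/c)+b'w(x)$. Both $D(x,r')/c$ and $-\log r'$ are non-negative. Hence $r'\geq c^Ne^{-b'w(x)}$ and
\[
D\big(x,c^Ne^{-b'w(x)}\big)\leq c\big(N\log(1/c)+b'w(x)\big)\leq C\sqrt c\,w(x).
\]
The bound $C\sqrt c\,w(x)$ also holds for $c>c_1$, because $D\leq-\f\leq Cw$. Taking $c=(re^{b'w(x)})^{1/N}$ proves the proposition with $\gamma=1/(2N)$ and $b_1=b'+2N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
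Fix $b:=\max\{b_1,\,C_0+2,\,q/a\}$. For $\e\in(0,1)$ let $\varpi(\tau):=\tau^\alpha+\e\tau^\gamma$ and
\[
\Lambda:=\sup_{x\in X^*,\ r>0}\frac{D(x,r)}{\varpi(re^{bw(x)})}.
\]
This is finite by Proposition~\ref{prop:rough}. We shall bound $\Lambda$ by a uniform constant, in particular independently of $\e$. Letting $\e\to0$ and using \eqref{eq:w} then proves the theorem. So we assume that $\Lambda$ exceeds a large uniform constant, which will be increased finitely many times, and derive a contradiction.

\smallskip
\noindent\textbf{Step 1.} \emph{Choice of the scale.}

Choose $x_0\in X^*$ and $\tau>0$ such that, with
\[
r(x):=\tau e^{-bw(x)},\qquad\lambda:=\Lambda\varpi(\tau),
\]
we have $D(x_0,r(x_0))\geq\lambda/2$. By Proposition~\ref{prop:rough},
\begin{equation}\label{eq:scale}
\Lambda\tau^\alpha\leq\lambda\leq C\tau^\gamma.
\end{equation}
Since $\gamma<\alpha<1$, the numbers $\tau$, $\lambda$ and $\tau/\lambda$ are as small as we wish when $\Lambda$ is large. We use this without further comment. Put $r_k:=\tau e^{-bk}$, so that $e^{-b}r_k\leq r(x)\leq r_k$ on $X_k$.

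The definition of $\Lambda$ gives
\begin{equation}\label{eq:apriori}
D(x,s\,r(x))\leq\lambda\max\{s^\gamma,s^\alpha\}\qquad(x\in X^*,\ s>0).
\end{equation}
If $s\,r(x)\leq r_*$, then $s\,r(x)\leq(s\tau)^\alpha\leq\lambda s^\alpha$. So \eqref{eq:DDi} yields
\begin{equation}\label{eq:apriori2}
D_i(x,s\,r(x))\leq C\lambda\max\{s^\gamma,s^\alpha\}\qquad(x\in X^*\cap U_i^4,\ s\,r(x)\leq r_*).
\end{equation}

Take $i$ with $x_0\in U_i^1$, and write $r_0:=\ell r(x_0)$. Then $D_i(x_0,r_0)\geq\lambda/3$ by \eqref{eq:DDi}. By \eqref{eq:apriori2}, $D_i(x_0,r_0/L_0)\leq\lambda/6$ for a uniform $L_0>1$. From now on we fix
\[
c:=\frac\lambda{6\log L_0},\qquad\Psi(x):=\Phi_c(x)+\log r(x).
\]
Convexity in $\log r$ gives $D_i(x_0,r)\geq c\log(r/r_0)$ for $r_0\leq r\leq r_*$, and this inequality is trivial for $r\leq r_0$. By \eqref{eq:DDi}, $D(x_0,r)\geq c\log(r/r(x_0))-Cc$ for all $r\leq c$. On the other hand, for any $x\in X^*$ we may take $r=r(x)$ in the definition of $\Phi_c(x)$. We obtain a uniform $C_1>0$ with
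\begin{equation}\label{eq:Psi}
\Psi(x_0)\geq-C_1,\qquad\Psi\leq\lambda/c\leq C_1\quad\text{on }X^*.
\end{equation}
Let $C_2:=C_1+2C_0+4$ and $Y:=\{x\in X^*:\Psi(x)\geq-C_2\}$.

\smallskip
\noindent\textbf{Step 2.} \emph{Near a point of $Y$, a convolution of $\f$ has a large second derivative.}

Let $x\in Y\cap X_k\cap U_i^1$. Taking $r=e^{C_2+1}r(x)$ in the definition of $\Phi_c$ gives $D(x,r)\geq c$, hence $D_i(x,\ell r)\geq c/2$. Apply Lemma~\ref{lem:mass} with $\varrho=r(x)/L$ and $R=Lr(x)$, where $L\geq2\ell e^{C_2+1}$. By \eqref{eq:apriori2},
\[
\frac c2\leq C\lambda\big(L^{-\gamma}+L^{\alpha-1}\big)+C\Big(\frac{r(x)}L\Big)^{2-2n}\int_{B_i(x,Lr(x))}\Delta u_i,
\]
with $C$ independent of $L$. Since $\alpha<1$, we can fix a uniform $L$ for which the first term on the right is at most $c/4$. Hence there is a uniform $\kappa_0>0$ such that, for at least one $l\in\{1,\dots,n\}$,
\begin{equation}\label{eq:dirmass}
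\int_{B_i(x,Lr_k)}\frac{\partial^2u_i}{\partial z_l\partial\bar z_l}\geq\kappa_0\lambda\,r_k^{2n-2}.
\end{equation}

Fix a smooth radial probability density supported in the unit ball of $\mathbb C^n$ and positive on $\{|z|\leq1/2\}$. Let $u_{i,r}$ be the corresponding convolution of $u_i$ at scale $r$, and put $R_k:=4Lr_k$. The measure in \eqref{eq:dirmass} is positive, so \eqref{eq:dirmass} implies
\begin{equation}\label{eq:second}
\frac{\partial^2u_{i,R_k}}{\partial z_l\partial\bar z_l}\geq\frac\lambda{Cr_k^2}\quad\text{on }B_i(x,r_k).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The convolutions are turned into global functions close to $\f$.}

Let $W_{i,k}\subset U_i^2$ be the union of the balls $B_i(x,r_k)$ with $x\in X_k\cap U_i^1$. Let $y$ lie in such a ball, and let $\bar m$ be the supremum of $u_i$ on $B_i(x,4R_k)$. On this last ball the function $\bar m-u_i$ is non-negative, and its mean is at most $\bar m-u_i(x)\leq C\lambda$ by \eqref{eq:apriori2}. Therefore
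\begin{equation}\label{eq:slope}
u_{i,eR_k}(y)-u_{i,R_k}(y)\leq\bar m-u_{i,R_k}(y)\leq C_3\lambda
\end{equation}
for a uniform $C_3$. By the minimum principle, the function
\[
v_{i,k}:=\inf_{0<r\leq R_k}\big\{u_{i,r}-C_3\lambda\log(r/R_k)\big\}-\vartheta_i\ \geq\ \f
\]
is $\theta$-psh on $U_i^4$. Since $u_{i,r}$ is convex in $\log r$, \eqref{eq:slope} shows that on $W_{i,k}$ the infimum is attained at $r=R_k$. At any point $x\in X^*\cap U_i^4$ we may take $r=\min\{r(x),R_k\}$, and use \eqref{eq:apriori2} and $\log(R_k/r(x))\leq Cw(x)$. Thus, for a uniform $C_4$,
\begin{equation}\label{eq:vik}
v_{i,k}=u_{i,R_k}-\vartheta_i\ \text{ on }W_{i,k},\qquad\f\leq v_{i,k}\leq\f+C_4\lambda w\ \text{ on }X^*\cap U_i^4.
\end{equation}
The convex combination
\[
\tilde v_{i,k}:=\frac12v_{i,k}+\frac{1-C_4\lambda}2\f+\frac{C_4\lambda}2\psi
\]
is $\theta$-psh on $U_i^4$. It is at most $\f$, and it is at least $\f-\frac12C_4\lambda w$ at points of $X^*$. For integers $j\geq k$ define
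\[
h_{i,k,j}:=\max\{\tilde v_{i,k}-C_4\lambda j\,\eta_i,\ \f-C_4\lambda j\}\quad\text{on }U_i^4.
\]
This equals $\f-C_4\lambda j$ outside $U_i^3$, and we extend it to $X$ by that formula. For a uniform $C_5\geq C_4$ we then have
\begin{equation}\label{eq:h}
\f-C_5\lambda j\leq h_{i,k,j}\leq\f,\qquad T_{i,k,j}:=\theta+C_5\lambda j\,\omega+\dc h_{i,k,j}\geq0.
\end{equation}
The set $\{w<2j\}=\{\f<\psi+2j\}$ is plurifine open, and $h_{i,k,j}=\tilde v_{i,k}$ on its intersection with $W_{i,k}$. Locality, multilinearity and \eqref{eq:vik} give, for every bounded $\omega$-psh function $\chi$,
\begin{equation}\label{eq:T}
T_{i,k,j}\wedge\omega_\chi^{n-1}\geq\tfrac12\,\dc u_{i,R_k}\wedge\omega_\chi^{n-1}\quad\text{on }W_{i,k}\cap\{w<2j\}.
\end{equation}

We now combine these functions. The symbol $\sum'$ denotes summation over all $i$ and all $1\leq k\leq j$. Put $\beta_j:=\beta j^{-4}$, where $\beta>0$ is a uniform constant so small that $\sum'\beta_j\leq1$ and $C_5\lambda\sum'j\beta_j\leq c$. Define
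\[
V:=\frac13\Big(v_c+{\sum}'\beta_jh_{i,k,j}+cb\,\psi+\big(2-cb-{\sum}'\beta_j\big)\f+c\log\tau\Big).
\]
By \eqref{eq:h}, the partial sums of the series decrease, stay above $\f-c$, and are $C\omega$-psh. So $V$ is quasi-psh. Up to an additive constant it is a convex combination of $v_c$, the $h_{i,k,j}$, $\psi$ and $\f$. Since $b\geq C_0+2$,
\begin{equation}\label{eq:V}
3(\theta+\dc V)\geq{\sum}'\beta_jT_{i,k,j}+c\,\omega.
\end{equation}
On $X^*$ set
\[
S:=\frac3c(V-\f)=\frac{v_c-\f}c+\frac1c{\sum}'\beta_j(h_{i,k,j}-\f)+\log r(\cdot).
\]
Then $|S-\Psi|\leq C_0+1$. As $V=-\infty$ outside $X^*$, we have
\[
\Omega_s:=\{x\in X^*:S(x)>s\}=\{\f<V-cs/3\}.
\]
With $s_0:=-C_1-C_0-3$, \eqref{eq:Psi} gives
\begin{equation}\label{eq:S}
S\leq C,\qquad S(x_0)\geq s_0+2,\qquad\Omega_{s_0}\subset Y.
\end{equation}

Write $\mu:=f\,dV$ and
\[
A(s):=\tau^{-2}\int_{\Omega_s}e^{bw}\,dV.
\]
Since $b\geq q/a$, H\"older's inequality and \eqref{eq:w} give $\mu(\Omega_s)\leq C\tau^{2/q}A(s)^{1/q}$. Also $\tau^{2/q}=\tau^{n\alpha}\leq(\lambda/\Lambda)^n$ by \eqref{eq:scale}. Hence
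\begin{equation}\label{eq:Holder}
\lambda^{-n}\mu(\Omega_s)\leq C\Lambda^{-n}A(s)^{1/q}.
\end{equation}
We are going to prove that $A(s_0+1)=0$.

\smallskip
\noindent\textbf{Step 4.} \emph{We have $A(s_0)\leq1$.}

The set $\Omega_{s_0}\cap X_k\cap U_i^1$ is contained in $Y\cap W_{i,k}\cap\{w<2k\}$. By \eqref{eq:second} and \eqref{eq:T}, we have $T_{i,k,k}\wedge\omega^{n-1}\geq C^{-1}\lambda r_k^{-2}dV$ on it. Using \eqref{eq:CP}, \eqref{eq:V} and \eqref{eq:mixed}, we get
\[
\mu(\Omega_{s_0})\geq\int_{\Omega_{s_0}}\MA_\theta(V)\geq\frac{\lambda^n}C\sum_{k\geq1}\frac{|\Omega_{s_0}\cap X_k|}{k^4r_k^2}\geq\frac{\lambda^n}CA(s_0).
\]
In particular $A(s_0)$ is finite, and \eqref{eq:Holder} gives $A(s_0)\leq C\Lambda^{-n}A(s_0)^{1/q}$. Since $q\geq1$, this forces $A(s_0)\leq1$ when $\Lambda$ is large.

\smallskip
\noindent\textbf{Step 5.} \emph{There is a uniform $N$ such that, for $s\geq s_0$ and $0<\delta\leq1$,}
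\begin{equation}\label{eq:DG}
A(s+2\delta)\leq C\Lambda^{-2nq}\delta^{-N}A(s)^2.
\end{equation}

Fix $i,k,l$, and let $F$ be the Borel set of points of $\Omega_{s+2\delta}\cap X_k\cap U_i^1$ which satisfy \eqref{eq:dirmass}. By Step~2, these sets cover $\Omega_{s+2\delta}\cap X_k$ as $i$ and $l$ vary. We estimate $|F|$, which we may assume to be positive. We write the coordinates of the $i$-th chart as $(z_l,z')\in\mathbb C\times\mathbb C^{n-1}$.

\emph{(a) A set which is thick in the direction $z_l$.} Let $\varrho:=\kappa\delta^{1/\gamma}r_k$, where $\kappa\in(0,1)$ is a small uniform constant. For $x\in F$, let $\mathbb D_x$ be the disc of center $x$ and radius $\varrho$ in the direction $z_l$. By \eqref{eq:apriori},
\[
\f\leq\f(x)+C\kappa^\gamma\delta\lambda\quad\text{on }\mathbb D_x.
\]
The functions $\f$, $V$ and $\psi$ are $\theta$-psh and finite at $x$. So they are integrable on $\mathbb D_x$, and their means are at least their values at $x$ minus $C\varrho^2$. Note that $\varrho^2\leq\kappa\delta\lambda$. If $\kappa$ is small enough, it follows that on $\mathbb D_x$ the mean of $S$ is at least $s+\frac32\delta$ and the mean of $w$ is at most $k+2$.

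By \eqref{eq:S} we have $S-s-\delta\leq C$. Hence $\Omega_{s+\delta}$ fills a proportion at least $2\kappa_1\delta$ of $\mathbb D_x$, for a uniform $\kappa_1\in(0,1)$. Let $j:=\lceil2k/(\kappa_1\delta)\rceil$. By Markov's inequality, $\{w\geq2j\}$ fills a proportion at most $\kappa_1\delta$. Consequently the set
\[
G:=\Omega_{s+\delta}\cap\{w<2j\}\cap\bigcup_{x\in F}B_i(x,r_k)
\]
fills a proportion at least $\kappa_1\delta$ of $\mathbb D_x$, for every $x\in F$.

Denote by $F_{z'},G_{z'}\subset\mathbb C$ the slices of $F$ and $G$, and let
\[
P:=\{z'\in\mathbb C^{n-1}:\ |F_{z'}|>0\}.
\]
For $z'\in P$, choose a maximal $2\varrho$-separated subset of $F_{z'}$, with $\nu\geq1$ points. The discs of radius $\varrho$ around these points are disjoint, and those of radius $2\varrho$ cover $F_{z'}$. Thus
\[
|G_{z'}|\geq\kappa_1\delta\,\nu\pi\varrho^2\geq C^{-1}\delta\big(\varrho^2+|F_{z'}|\big).
\]
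Integrating over $P$ and using the weighted arithmetic-geometric mean inequality, we obtain
\begin{equation}\label{eq:thick}
\int_P|G_{z'}|\,dz'\geq C^{-1}\delta\,\big(\varrho^2|P|\big)^{1-\frac1{2q}}\,|F|^{\frac1{2q}}.
\end{equation}

\emph{(b) An auxiliary equation in dimension $n-1$.} The function $|P|^{\frac1{2q}-1}\mathbf 1_P$ has norm $1$ in $L^{2q/(2q-1)}$. By Theorem~\ref{thm:Kol} and a rescaling, there is a psh function $\sigma$ on $\{|z'|<4\}$ with
\[
-1\leq\sigma\leq0,\qquad(\dc\sigma)^{n-1}\geq C^{-1}|P|^{\frac1{2q}-1}\mathbf 1_P\,dz'.
\]
Let $\chi:=\kappa_2\max\{\sigma(z')-\eta_i,-1\}$ on $U_i^4$, and $\chi:=-\kappa_2$ elsewhere. For a small uniform $\kappa_2>0$, the function $\chi$ is $\omega$-psh on $X$ and $-1\leq\chi\leq0$. On $U_i^2$ we have $\omega_\chi\geq\kappa_2\dc\sigma$.

The function $V':=V+\frac c3(\delta\chi-s)$ satisfies, by \eqref{eq:V},
\[
3(\theta+\dc V')\geq\beta_jT_{i,k,j}+c\delta\,\omega_\chi,\qquad G\subset\Omega_{s+\delta}\subset\{\f<V'\}\subset\Omega_s.
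\]
From \eqref{eq:CP}, \eqref{eq:mixed} and \eqref{eq:T} we deduce
\[
\mu(\Omega_s)\geq\int_G\MA_\theta(V')\geq\frac{(\delta\lambda)^{n-1}}{Cj^4}\int_G\dc u_{i,R_k}\wedge(\dc\sigma)^{n-1}.
\]
As $\sigma$ depends only on $z'$, the only derivative of the smooth function $u_{i,R_k}$ which enters the last product is $\partial^2/\partial z_l\partial\bar z_l$. It is bounded below on $G$ by \eqref{eq:second}. Together with \eqref{eq:thick}, this gives
\[
\int_G\dc u_{i,R_k}\wedge(\dc\sigma)^{n-1}
\geq\frac{\lambda\,|P|^{\frac1{2q}-1}}{Cr_k^2}\int_P|G_{z'}|\,dz'
\geq\frac{\lambda\,\delta^{1+2/\gamma}}C\Big(\frac{|F|}{r_k^2}\Big)^{\frac1{2q}}.
\]
Recall that $j\leq Ck/\delta$, and set $N:=2q(n+4+2/\gamma)$. We have shown that
\[
|F|\leq Cr_k^2\,k^{8q}\,\delta^{-N}\big(\lambda^{-n}\mu(\Omega_s)\big)^{2q}.
\]
Multiply by $\tau^{-2}e^{b(k+1)}$ and sum over $i,k,l$. The series $\sum_kk^{8q}e^{-bk}$ converges, so \eqref{eq:DG} follows from \eqref{eq:Holder}.

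\smallskip
\noindent\textbf{Step 6.} \emph{Conclusion.}

We finish with an iteration of De Giorgi type, as in \cite{Kol98}. Let $A_\nu:=A(s_0+1-2^{-\nu})$ and $Q:=2^N$. By Steps~4 and~5,
\[
A_0\leq1,\qquad A_{\nu+1}\leq C\Lambda^{-2nq}Q^\nu A_\nu^2.
\]
If $\Lambda$ is so large that $C\Lambda^{-2nq}\leq1/Q$, induction gives $A_\nu\leq Q^{-\nu}$. Hence $\Omega_{s_0+1}=\{\f<V-c(s_0+1)/3\}$ has volume zero, and so it is empty. But it contains $x_0$, by \eqref{eq:S}. This contradiction shows that $\Lambda$ is bounded by a uniform constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:Lp}]
Multiplying $g$ by a constant, we may assume that $\phi\leq0$. If $t=\infty$, then $\rho+\phi$ is locally bounded on $\Amp(\theta)\setminus Z_\infty(\phi)$. We apply Theorem~\ref{thm:weighted} to the pairs $(x,y)$ and $(y,x)$. With $\phi=0$ and $g=f$ this proves Corollary~\ref{cor:Lp}.

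If $t<\infty$, we reduce to the previous case as in \cite{Dang}. Take $\phi'$ from Lemma~\ref{lem:ideal}. Then $f\leq g'e^{-\phi'}$, where $g':=ge^{\phi'-\phi}$ lies in $L^{p'}$ with $1/p'=1/p+1/t<1$. Since $\phi'$ is locally bounded outside $Z_t(\phi)$, we obtain the exponent $\frac2n(1-1/p')=\alpha$ on $\Amp(\theta)\setminus Z_t(\phi)$.

When $f\leq e^{-\phi}$ we take $p=\infty$. The last assertions follow from \eqref{eq:Skoda}, first with $t=2$ and then with $t$ close to $1$.
\end{proof}

\subsection{K\"ahler-Einstein metrics on log canonical pairs}\label{sect:KE}

\begin{proof}[Proof of Corollary~\ref{cor:KE}]
Choose a log resolution $\pi:X\to Y$ which is an isomorphism over $(Y,\Delta)_{\rm reg}$. Write $\pi^*(K_Y+\Delta)=K_X+\sum a_i\Gamma_i$, where $a_i\leq1$ and the divisors $\Gamma_i=\{s_i=0\}$ have simple normal crossings. Let $\theta$ be a smooth representative of $\pi^*c_1(K_Y+\Delta)$. By \cite[Theorem 4.2]{BG}, the K\"ahler-Einstein metric pulls back to $\theta+\dc\f$, where $\f\in\mathcal E(X,\theta)$ solves
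\[
\MA_\theta(\f)=e^{\f+h}\prod_i|s_i|^{-2a_i}\,dV
\]
for a smooth function $h$. The preimage of $\Amp(K_Y+\Delta)\cap(Y,\Delta)_{\rm reg}$ lies in $\Amp(\theta)$; see \cite[Section 3.2]{Dang}.

The density is at most $Ce^{-\phi}$ with $\phi:=\sum_{a_i>0}2a_i\log|s_i|$. For $t<\infty$, the set $Z_t(\phi)$ is the union of those $\Gamma_i$ with $ta_i\geq1$. It does not contain $\pi^{-1}(y)$ if $td_y<1$. Theorem~\ref{thm:main} with $p=\infty$ gives the result.
\end{proof}

\subsection{Sharpness}\label{sect:examples}
On $\mathbb C^n\subset\mathbb P^n$ we write the Fubini-Study form as $\omega_{FS}=\dc\sigma_0$, with $\sigma_0=\frac12\log(1+|z|^2)$. The first example is a variant of that of Pli\'s \cite{Plis}; see also \cite[Example 4.5]{GKZ}.

\begin{proposition}
Let $p,t,\alpha$ be as in Theorem~\ref{thm:main}, and let $\alpha'>\alpha$. On $(\mathbb P^n,\omega_{FS})$ there is a density $f\leq ge^{-\phi}$, with $g\in L^p$ and $Z_t(\phi)=\emptyset$, whose solution is not $\alpha'$-H\"older continuous.
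\end{proposition}

\begin{proof}
Fix $\gamma$ with $\alpha<\gamma<\min\{\alpha',1\}$, and a large integer $k$. Let $\xi$ be a convex non-decreasing function on $\mathbb R$, smooth on $(1,\infty)$, such that $\xi(s)=\max\{s-1,0\}^k$ on a neighborhood of $(-\infty,1]$ and $\xi'=1$ on $[2,\infty)$. Let $m(x,y)$ be the average of $\max\{sx,y\}$ in $s$, against a smooth probability density of mean $1$ supported in $(\frac12,2)$. With $z=(z_1,z')$, put
\[
v:=\e|z_1|^\gamma(1+|z'|^2),\qquad v':=\xi\circ\sigma_0,\qquad u:=m(v,v')\quad\text{on }\{\sigma_0<3\}.
\]
These functions are psh. We have $u=v$ where $v\geq2v'$, and $u=v'$ where $v'\geq2v$. For small $\e>0$ the latter holds on $\{2\leq\sigma_0<3\}$. So $u-\sigma_0$ extends by a constant to a continuous $\omega_{FS}$-psh function $\f$, smooth outside $\{z_1=0\}$. Near the origin $u=v$, so $\f$ is not $\alpha'$-H\"older continuous.

As $\f$ is bounded, its Monge-Amp\`ere measure does not charge $\{z_1=0\}$. Its density is bounded outside $\{v'\leq2v,\ \sigma_0<3\}$. On that set the first derivatives of $m$ are bounded and the second derivatives are $O(1/v)$, by homogeneity. Moreover $|\nabla v'|\leq Cv^{1-1/k}$ and $|\nabla^2v'|\leq Cv^{1-2/k}$ there. Hence $u_{1\bar1}\leq C|z_1|^{\gamma-2}$, and $u_{l\bar l}\leq C|z_1|^{\gamma(1-2/k)}$ for $l\geq2$. By Hadamard's inequality the density is at most $C|z_1|^{n\gamma-2-2(n-1)\gamma/k}$ on this set.

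For large $k$ the last exponent exceeds $-2/p-2/t$. Let $\|z_1\|$ be the Fubini-Study norm of the section $z_1$. We can take $g=C\|z_1\|^{-2\kappa/p}$ and $\phi=\frac{2\kappa}t\log\|z_1\|$, with $\kappa<1$ close to $1$.
\end{proof}

\begin{proposition}
Let $\theta$ be big, and let $\phi$ be quasi-psh with $Z_1(\phi)\neq\emptyset$. There is a density $0\leq f\leq e^{-\phi}$ for which the solution of \eqref{eq:MA} is unbounded near every point of $Z_1(\phi)$.
\end{proposition}

\begin{proof}
Choose a sequence $(x_k)_{k\geq1}$ in $Z_1(\phi)$ which has every point of $Z_1(\phi)$ as the limit of a subsequence. The integral of $e^{-\phi}$ over $G_k:=B(x_k,1/k)\cap\{\phi<-2^k\}$ is infinite. So there is $f_k$ with $0\leq f_k\leq2^{-k}e^{-\phi}\mathbf 1_{G_k}$ and $\int_Xf_k\,dV=2^{-k}\Vol(\theta)$. Let $f:=\sum f_k$.

Every neighborhood $W$ of a point of $Z_1(\phi)$ contains $G_k$ for infinitely many $k$, so $\int_W|\phi|f\,dV=\infty$. By the Chern-Levine-Nirenberg inequality, psh functions are locally integrable against the Monge-Amp\`ere measure of a bounded psh function. Hence $\f$ is not bounded near that point.
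\end{proof}

Theorem~\ref{thm:main} covers all densities which are locally bounded away from one point and grow polynomially at that point. No faster rate of growth can be allowed.

\begin{proposition}\label{prop:growth}
Let $N(r)\to+\infty$ as $r\to0$. On $(\mathbb P^n,\omega_{FS})$ there is a density $f$, smooth and positive outside $0\in\mathbb C^n$, such that $f(z)\leq C|z|^{-N(|z|)}$ near $0$ and the solution of \eqref{eq:MA} is identically $-\infty$ on $\{z_n=0\}$.
\end{proposition}

\begin{proof}
Put $x_l=\log|z_l|$. Let $Q_j\subset\mathbb R^n$ be the cube of side $2$ centered at $-t_j(1,\dots,1,4^j)$, where $t_j\geq2$ increases rapidly. Let $\mu_j$ be smooth torus invariant probability measures supported over $Q_j$, which are translates of one another in the variable $x$. Define
\[
f\,dV:=\kappa\Big(dV+\sum_{j\geq1}2^{-j}\mu_j\Big),
\]
where $\kappa>0$ normalizes the mass. Over $Q_j$, the norm $|z|$ is comparable to $e^{-t_j}$ and $f\leq Ce^{2(n-1+4^j)t_j}$. The required bound on $f$ therefore holds if $t_j$ grows fast enough.

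By uniqueness, the solution $\f$ is torus invariant. So $\f+\sigma_0=U(x)$ on $(\mathbb C^*)^n$, where $U$ is convex and its subgradients lie in $[0,1]^n$. The mass of $f\,dV$ over $Q_j$ is a dimensional constant times the volume of the subgradient image $\partial U(Q_j)$.

Suppose that $\f\not\equiv-\infty$ on $\{z_n=0\}$. By invariance, $\f$ is then finite at $(1,\dots,1,0)$. Thus $U(0,x_n)\geq-C$ for all $x_n$, and $U\geq-Ct_j$ on $Q_j$. If $x=(x',x_n)\in Q_j$ and $\xi\in\partial U(x)$, then
\[
\xi_n|x_n|\leq U(x',0)-U(x)\leq Ct_j,
\]
so $\xi_n\leq C4^{-j}$. It follows that $\kappa2^{-j}\leq C4^{-j}$ for all $j$, which is impossible.
\end{proof}

The density in Proposition~\ref{prop:growth} is smooth and positive outside the divisor $\{z_1=0\}$, while the solution is not locally bounded there. Some growth condition is therefore needed in the question of Di Nezza and Lu recorded in \cite[Question 22]{DGZ}.

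\begin{thebibliography}{99}

\bibitem{BD} R.~Berman and J.-P.~Demailly, \emph{Regularity of plurisubharmonic upper envelopes in big cohomology classes}, in Perspectives in analysis, geometry, and topology, Progr. Math. 296, Birkh\"auser, 2012, 39--66.

\bibitem{BG} R.~Berman and H.~Guenancia, \emph{K\"ahler-Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. 24 (2014), 1683--1730.

\bibitem{Ber} B.~Berndtsson, \emph{The openness conjecture and complex Brunn-Minkowski inequalities}, in Complex geometry and dynamics, Abel Symp. 10, Springer, 2015, 29--44.

\bibitem{Bou} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 45--76.

\bibitem{BEGZ} S.~Boucksom, P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem{Dang} Q.-T.~Dang, \emph{Continuity of Monge-Amp\`ere potentials in big cohomology classes}, Int. Math. Res. Not. (2022); arXiv:2102.02704.

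\bibitem{DDP} Q.-T.~Dang, H.-S.~Do and H.~H.~Pham, \emph{Modulus of continuity of Monge-Amp\`ere potentials in big cohomology classes}, arXiv:2504.15763.

\bibitem{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{Dem94} J.-P.~Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Aspects Math. E26, Vieweg, 1994, 105--126.

\bibitem{DDGHKZ} J.-P.~Demailly, S.~Dinew, V.~Guedj, H.~H.~Pham, S.~Ko\l odziej and A.~Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014), 619--647.

\bibitem{DNL} E.~Di Nezza and C.~H.~Lu, \emph{Complex Monge-Amp\`ere equations on quasi-projective varieties}, J. Reine Angew. Math. 727 (2017), 145--167.

\bibitem{DNT} E.~Di Nezza and S.~Trapani, \emph{The regularity of envelopes}, arXiv:2110.14314.

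\bibitem{DGZ} S.~Dinew, V.~Guedj and A.~Zeriahi, \emph{Open problems in pluripotential theory}, Complex Var. Elliptic Equ. 61 (2016), 902--930.

\bibitem{GKZ} V.~Guedj, S.~Ko\l odziej and A.~Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. 40 (2008), 1070--1080.

\bibitem{GLZ} V.~Guedj, C.~H.~Lu and A.~Zeriahi, \emph{Stability of solutions to complex Monge-Amp\`ere flows}, Ann. Inst. Fourier 68 (2018), 2819--2836.

\bibitem{GM} R.~Guyett and R.~Mc Gowan, \emph{Regularity of solutions to complex Monge-Amp\`ere equations in big classes}, arXiv:2611.23094.

\bibitem{HZ} Y.~Hu and B.~Zhou, \emph{H\"older estimates for complex Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds}, arXiv:2612.17031.

\bibitem{Kis} C.~O.~Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

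\bibitem{Kol98} S.~Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{Kol08} S.~Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008), 379--386.

\bibitem{Nad} A.~M.~Nadel, \emph{Multiplier ideal sheaves and K\"ahler-Einstein metrics of positive scalar curvature}, Ann. of Math. 132 (1990), 549--596.

\bibitem{Plis} S.~Pli\'s, \emph{A counterexample to the regularity of the degenerate complex Monge-Amp\`ere equation}, Ann. Polon. Math. 86 (2005), 171--175.

\bibitem{Sko} H.~Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

\end{thebibliography}

\end{document}
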